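\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textbf{\arabic*.},ref=\arabic*}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\reals}{\mathbb R}
\newcommand{\set}[1]{\lbrace #1\rbrace}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ck}{^\vee}
\newcommand{\g}{\mathbf g}
\newcommand{\kk}{{\boldsymbol k}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\AP}{\Phi_{\ge-1}}

\title[Sink mutations and universal coefficients]{Sink mutations in affine type:\\ A short construction of universal coefficients}
\author{Claude}
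\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading and Stella showed that, in affine type, the $\g$-vectors of cluster variables and one additional vector are universal geometric coefficients.
This note gives a simpler proof that makes no use of neighboring seeds.
Independence and integrality follow from an inequality between mutation at a sink and a simple reflection.
Spanning follows from compactness.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fomin and Zelevinsky \cite[Section~12]{ca4} found, for each exchange matrix of finite type, a choice of coefficients that specializes to all others.
Reading~\cite{universal} posed the corresponding problem for geometric coefficients over any exchange matrix, and showed that it is the problem of finding a basis in a ``mutation-linear'' sense.
He conjectured that in affine type there is a positive basis made of the $\g$-vectors for the transposed matrix and one more vector \cite[Conjecture~10.15]{universal}.
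The cases that come from marked surfaces were settled in~\cite{unisurface}, and the full conjecture was recently proved by Reading and Stella \cite[Theorem~4.1]{neigh}.
Here we give a simpler proof of their theorem, for all exchange matrices of affine type, twisted types included, and all underlying rings.

The difficulty is to prove independence of the finitely many vectors in the imaginary wall.
In~\cite{neigh}, this is done with the theory of neighboring seeds developed by Reading, Rupel, and Stella~\cite{affdomreg}.
That theory classifies the exchange matrices of these seeds, attaches to each a companion matrix of finite type~C, describes the imaginary wall in terms of the companion, and lifts each mutation of the companion to a sequence of mutations of the original matrix.
The finite-type theorem is then applied to the companion.

We need none of those steps.
Instead, for each $\g$-vector, we give a sequence of mutations and a coordinate that is then $-1$ on that vector and nonnegative on all the vectors that still compete with it.
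For a $\g$-vector in the imaginary wall, we first rotate by the Coxeter element, and then ignore the affine node and mutate repeatedly at sinks.
We never have to compute what happens to the competing vectors, because \emph{mutation at a sink is bounded below, coordinate by coordinate, by the simple reflection}.
The resulting lower bound is a value of the Euler form, and its sign is given by a telescoping sum.

The same coordinates show that integer vectors have integer expansions.
It is therefore enough to prove spanning over $\reals$, where it follows from the density of the $\g$-vector fan.
This replaces the appeal in~\cite{neigh} to the imaginary cones of the mutation fan and their lattice properties.
The results we quote are sign-coherence, the list of affine $\g$-vectors, the density of their fan, and the orbits of a Coxeter element on roots.
All of these also underlie the proof in~\cite{neigh}.

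Several ideas are borrowed.
From~\cite{neigh} we keep the reduction to an acyclic seed and the plan of first removing the vectors outside the imaginary wall, with the help of the Coxeter mutation sequence.
The observation that a coefficient vanishes when its vector is alone in having a certain sign is due to Reading \cite[Section~4]{universal}, who applied it to surfaces in~\cite{unisurface}.
Reflecting at sinks until a root becomes simple is the method of Bernstein, Gelfand, and Ponomarev~\cite{BGP}, adapted to almost positive roots in \cite{ga,MRZ}.
Limits of $\g$-vectors are used in rank~$2$ in \cite[Section~9]{universal}.

We begin with the quoted results, then study sink mutations, and finally state and prove the theorem.

\section{Acyclic seeds and \texorpdfstring{$\g$}{g}-vectors in affine type}\label{acyc sec}
Let $B=[b_{ij}]$ be an \newword{exchange matrix}, that is, a skew-symmetrizable $n\times n$ integer matrix.
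Its Cartan matrix $A$ has entries $a_{ii}=2$ and $a_{ij}=-|b_{ij}|$ for $i\ne j$.
Let $\Phi\subset V$ be the root system of $A$, with simple roots $\alpha_i$, simple co-roots $\alpha_i\ck$, simple reflections $s_i$, and invariant symmetric form $K(\alpha_i\ck,\alpha_j)=a_{ij}$.
The co-root of a real root $\beta$ is $\beta\ck=2\beta/K(\beta,\beta)$.
We identify $V^*$ with $\reals^n$ by the coordinates $x_i=\br{x,\alpha_i\ck}$, and write $\rho_1,\ldots,\rho_n$ for the standard basis.
Thus $(s_kx)_i=x_i-a_{ik}x_k$.

Sequences $\kk$ of indices are applied from right to left.
The \newword{mutation map} $\eta_\kk^B$ records the effect of the matrix mutation $\mu_\kk$ on a row adjoined to $B$.
We abbreviate $\eta^{B^T}_\kk$ to $\eta_\kk$, so that $\eta_\kk$ records the effect on an adjoined \emph{column}.
With $[a]_+=\max(a,0)$, a single step is
\begin{equation}\label{eta}
(\eta_kx)_k=-x_k,\qquad(\eta_kx)_i=x_i+[b_{ik}]_+\,x_k+b_{ik}\,[-x_k]_+\quad\text{for }i\neq k.
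\end{equation}
A \newword{mutated coordinate} for $B$ is a function of the form $f(x)=(\eta_\kk x)_k$.
Such a function is continuous, commutes with nonnegative scaling, and maps $G^n$ to $G$ for every additive subgroup $G$ of $\reals$.

The first quoted result is sign-coherence, in the form of \cite[Conjectures~6.13 and~7.12]{ca4}.
It holds for every $B$ by \cite{NZ} and \cite[Corollary~5.5]{GHKK}.

\begin{theorem}\label{sign coh}
The $\g$-vectors of any cluster for $B$ lie in a common closed orthant, and $\eta_k$ sends them to the $\g$-vectors of a cluster for $\mu_k(B)$.
\end{theorem}

Call $B$ \newword{acyclic} if its indices can be ordered so that $b_{ij}\ge0$ for $i<j$.
We then use such an order and put $c=s_1\cdots s_n$.
The \newword{Euler form} is the bilinear form $E_c$ for which $E_c(\alpha_i\ck,\alpha_j)$ is $a_{ij}$ if $i>j$, is $1$ if $i=j$, and is $0$ if $i<j$.
By \cite[Lemma~3.3]{typefree}, the form for $c'=s_ns_1\cdots s_{n-1}$ satisfies
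\begin{equation}\label{E inv}
E_{c'}(s_n\alpha,s_n\beta)=E_c(\alpha,\beta)\quad\text{for all }\alpha,\beta\in V.
\end{equation}
Let $\AP$ consist of the positive roots, real or imaginary, and the negative simple roots.
Define $\nu_c:\AP\to V^*$ by
\[\nu_c(-\alpha_i)=\rho_i,\qquad\nu_c(\beta)=-E_c(\,\cdot\,,\beta)\quad\text{for $\beta$ positive}.\]
Let $\sigma_k$ be the involution of $\AP$ that fixes $-\alpha_i$ for $i\neq k$ and otherwise agrees with~$s_k$.
Put $\tau_c=\sigma_1\cdots\sigma_n$.

We say that $B$ is \newword{acyclic affine} if it is acyclic and $A$ is an affine Cartan matrix.
A matrix is of \newword{affine type} if some sequence of mutations makes it acyclic affine.
When $B$ is acyclic affine, $K$ is positive semidefinite, with kernel spanned by the primitive positive imaginary root~$\delta$.
Deleting the affine node leaves a finite root system $\Phi_\fin=\Phi\cap V_\fin$, where $V_\fin$ is spanned by the other $n-1$ simple roots.
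Let $\Lambda_c$ consist of $\delta$ and the roots in those finite $c$-orbits that contain a positive root of $\Phi_\fin$.
Let $\Phi_c$ consist of $\Lambda_c$, the negative simple roots, and the positive roots with infinite $c$-orbit.

The next proposition collects facts about the action of $c$ on $\Phi$ from \cite{afforb} and \cite[Sections~2.3 and~3]{affdenom}.
They are a root-theoretic version of the description of tubes by Dlab and Ringel~\cite{DR}.

\begin{proposition}\label{orbits}
Suppose $B$ is acyclic affine.
Every root of $\Phi_c\setminus\Lambda_c$ is in the $\tau_c$-orbit of a negative simple root.
The roots of $\Lambda_c$ are positive, and $\tau_c$ agrees with $c$ on them.
Moreover, $\Lambda_c\setminus\set\delta$ contains a union $\Xi^c$ of $c$-orbits, called \newword{cycles}, with the following properties.
\begin{enumerate}
\item\label{one out}
Each cycle has exactly one root outside $\Phi_\fin$, and the sum of its roots is a positive multiple of $\delta$.
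\item\label{arcs}
The roots of $\Lambda_c\setminus\set\delta$ are the sums $\beta+c\beta+\cdots+c^{q-1}\beta$, where $\beta$ lies in a cycle of size $r$ and $1\le q<r$.
\item\label{E tube}
For $\beta,\beta'\in\Xi^c$, the value $E_c(\beta\ck,\beta')$ is $1$ if $\beta'=\beta$, is $-1$ if $\beta'=c^{-1}\beta$, and is $0$ otherwise.
\end{enumerate}
\end{proposition}

The first assertion below comes from \cite[Theorems~1.1 and~1.2]{affdenom} and \cite[Proposition~9]{Rupel}.
The second comes from \cite[Corollary~1.3]{afframe}, which identifies the $\g$-vector fan with the doubled Cambrian fan.
The latter covers the Tits cone and its negative, and hence every $x$ with $\br{x,\delta}\neq0$.

\begin{theorem}\label{g list}
Suppose $B$ is acyclic affine.
The map $\nu_c$ is a bijection from $\Phi_c\setminus\set\delta$ to the set of $\g$-vectors of cluster variables for $B$.
The cones spanned by the $\g$-vectors of clusters have dense union in $V^*$.
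\end{theorem}

It remains to describe the additional vector.
The matrix of $E_c$ is $\frac12(A+B)$ and $A\delta=0$, so $\nu_c(\delta)=-\frac12B\delta$.
The entries of this vector have greatest common divisor~$1$, because $\delta$ is primitive and $E_c$ is a unitriangular integer matrix.

For any $B'$ of affine type, the expression $-\frac12B'\delta^{B'}$ stands in \cite{affdomreg,neigh} for the shortest integer vector in the \newword{imaginary ray}, the one ray of the mutation fan of $(B')^T$ that is not in the $\g$-vector fan of $B'$.
In the acyclic affine case, that ray is spanned by $\nu_c(\delta)$ \cite[Theorem~2.9]{affscat}.
Mutation maps are isomorphisms of mutation fans, and they are bijections of $\integers^n$ that commute with positive scaling.
Therefore
\begin{equation}\label{v inf}
-\tfrac12B'\delta^{B'}=\eta_\kk(\nu_c(\delta))\quad\text{if $B$ is acyclic affine and }B'=\mu_\kk(B).
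\end{equation}
This translation of notation is our only use of the mutation fan.

\section{Sink mutations of an acyclic seed}\label{sink sec}
The two lemmas in this section hold for every acyclic $B$.
We will apply them both in affine type and in finite type.

The index $n$ is a \newword{sink}, meaning that $b_{in}=-a_{in}\ge0$ for all $i\ne n$.
Mutation at $n$ only negates row $n$ and column $n$.
Thus $\mu_n(B)$ is acyclic for the order $n,1,\ldots,n-1$, with Cartan matrix $A$ and Coxeter element $c'=s_ns_1\cdots s_{n-1}$.

\begin{lemma}\label{sink}
Suppose $B$ is acyclic.
\begin{enumerate}
\item\label{sink ineq}
The vector $\eta_nx-s_nx$ has nonnegative coordinates, and is zero if $x_n\ge0$.
\item\label{sink neg}
We have $\nu_c(\alpha_n)=-\rho_n$, and $\nu_c(\beta)_n\ge0$ for every other $\beta\in\AP$.
\item\label{sink nu}
We have $\eta_n\circ\nu_c=\nu_{c'}\circ\sigma_n$.
\end{enumerate}
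\end{lemma}
\begin{proof}
By \eqref{eta}, $\eta_nx-s_nx=[-x_n]_+\sum_{i\neq n}b_{in}\rho_i$, which proves Assertion~\ref{sink ineq}.

The equality $\nu_c(\alpha_n)=-\rho_n$ is immediate, as is the inequality for negative simple roots.
If $\beta=\sum_jm_j\alpha_j$ is positive, then $\nu_c(\beta)_n=-m_n-\sum_{j<n}a_{nj}m_j$ is the coefficient of $\alpha_n$ in $s_n\beta$.
Since $s_n\beta$ is positive unless $\beta=\alpha_n$, Assertion~\ref{sink neg} follows.

For positive $\beta\neq\alpha_n$, these two assertions and \eqref{E inv} give $\eta_n\nu_c(\beta)=s_n\nu_c(\beta)=\nu_{c'}(s_n\beta)$.
The remaining cases of Assertion~\ref{sink nu} hold because $\eta_n$ fixes $\rho_i$ for $i\ne n$, sends $-\rho_n$ to $\rho_n$, and sends $\rho_n$ to $-\rho_n-\sum_{i\neq n}a_{in}\rho_i=\nu_{c'}(\alpha_n)$.
\end{proof}

Given $\gamma\in X\subseteq\AP$, we say that a mutated coordinate $f$ \newword{isolates $\gamma$ in $X$} if $f(\nu_c(\gamma))=-1$ and $f(\nu_c(\beta))\ge0$ for every other $\beta\in X$.

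\begin{lemma}\label{key}
Suppose $B$ is acyclic.
Let $\gamma$ be a positive real root that eventually becomes negative when $s_n,s_{n-1},\ldots,s_1,s_n,s_{n-1},\ldots$ are applied in turn.
Then some mutated coordinate $f$ isolates $\gamma$ in $\AP$ and satisfies
\[f(x)\ge\br{x,\gamma\ck}\quad\text{for all }x\in V^*.\]
\end{lemma}
\begin{proof}
We argue by induction on the number of reflections needed to make $\gamma$ negative.
If one is enough, then $\gamma=\alpha_n$, and $f(x)=x_n$ works by Lemma~\ref{sink}.\ref{sink neg}.
Otherwise $s_n\gamma$ is positive, and induction provides a mutated coordinate $f'$ for the matrix $\mu_n(B)$ and the root $s_n\gamma$.
Then $f=f'\circ\eta_n$ isolates $\gamma$ by Lemma~\ref{sink}.\ref{sink nu}.
Since $s_n\gamma\ck$ is a nonnegative combination of simple co-roots, Lemma~\ref{sink}.\ref{sink ineq} gives
\[f(x)\ge\br{\eta_nx,s_n\gamma\ck}\ge\br{s_nx,s_n\gamma\ck}=\br{x,\gamma\ck}.\qedhere\]
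\end{proof}

The following proposition takes the place of the theory of neighboring seeds.

\begin{proposition}\label{isolate}
Suppose $B$ is acyclic affine.
\begin{enumerate}
\item\label{iso inf}
Each $\gamma\in\Phi_c\setminus\Lambda_c$ is isolated in $\AP$ by some mutated coordinate.
\item\label{iso fin}
Each $\gamma\in\Lambda_c\setminus\set\delta$ is isolated in $\Lambda_c$ by some mutated coordinate.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\psi=\eta_{12\cdots n}$.
Mutating at $n$ successive sinks, we see that $\mu_{12\cdots n}(B)=B$ and, by Lemma~\ref{sink}.\ref{sink nu}, that $\psi\circ\nu_c=\nu_c\circ\tau_c$.
Both $\AP$ and $\Lambda_c$ are permuted by~$\tau_c$.
So if $f$ isolates $\tau_c^p\gamma$ in one of these sets, for some $p\in\integers$, then $f\circ\psi^p$ is a mutated coordinate that isolates $\gamma$ in that set.
We may therefore replace $\gamma$ by any root in its $\tau_c$-orbit.

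In Assertion~\ref{iso inf}, Proposition~\ref{orbits} lets us take $\gamma=\tau_c^{-1}(-\alpha_i)=s_n\cdots s_{i+1}\alpha_i$.
Applying $s_n,\ldots,s_i$ makes this positive root negative, so Lemma~\ref{key} applies.

In Assertion~\ref{iso fin}, $\gamma$ is a sum of consecutive roots of a cycle, say of size $r$.
Let $\beta_0$ be the root of that cycle outside $\Phi_\fin$, and put $\beta_j=c^j\beta_0$.
We may take
\[\gamma=\beta_1+\cdots+\beta_q\qquad\text{with }1\le q<r,\]
so that $\gamma\in\Phi_\fin$.
Delete the affine row and column of $B$ to get an acyclic matrix~$B_\fin$.
Its Coxeter element $c_\fin$ has finite order and fixes no nonzero vector of $V_\fin$.
The $c_\fin$-orbit of $\gamma$ therefore sums to zero, and so contains a negative root.
Thus Lemma~\ref{key} applies to $B_\fin$ and $\gamma$, and yields a mutated coordinate $f_\fin$ for $B_\fin$.

Define $f(x)=f_\fin(x|_{V_\fin})$.
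This is a mutated coordinate for $B$, because deleting the affine row and column commutes with mutation at the other indices.
For positive $\beta\in\Phi_\fin$, the restriction of $\nu_c(\beta)$ to $V_\fin$ is $\nu_{c_\fin}(\beta)$.
Hence $f$ isolates $\gamma$ in $\Lambda_c\cap\Phi_\fin$.

Now let $\beta\in\Lambda_c\setminus\Phi_\fin$.
The inequality in Lemma~\ref{key} says that
\[f(\nu_c(\beta))\ge\br{\nu_c(\beta),\gamma\ck}=-E_c(\gamma\ck,\beta),\]
so it suffices to show that $E_c(\gamma\ck,\beta)\le0$.
The roots $\beta_j$ all have the same length, so $\gamma\ck$ is a positive multiple of $\beta_1\ck+\cdots+\beta_q\ck$.
If $\beta$ is a sum of roots from another cycle, then $E_c(\gamma\ck,\beta)=0$ by Proposition~\ref{orbits}.\ref{E tube}.
Otherwise $\beta=\sum_{j=0}^{r-1}m_j\beta_j$ with $m_q\le m_0$.
Indeed, if $\beta=\delta$, then the $m_j$ are all equal.
If $\beta$ is real, then each $m_j$ is $0$ or $1$, and $m_0=1$ because $\beta\notin\Phi_\fin$.
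By Proposition~\ref{orbits}.\ref{E tube} again,
\[E_c(\beta_1\ck+\cdots+\beta_q\ck,\beta)=\sum_{j=1}^q(m_j-m_{j-1})=m_q-m_0\le0.\qedhere\]
\end{proof}

\begin{remark}
For an example, let $B$ be the skew-symmetric $4\times4$ matrix whose positive entries are $b_{12}=b_{23}=b_{34}=b_{14}=1$, with affine node $4$.
The only cycle is $(\beta_0,\beta_1,\beta_2)=(\alpha_1+\alpha_4,\alpha_2,\alpha_3)$.
For $\gamma=\beta_1$, the proof produces
\[f(x)=(\eta_{123}x)_3=\bigl[x_2+[x_3]_+\bigr]_+-x_3\ \ge\ x_2.\]
The values of $f\circ\nu_c$ on $\beta_1$, $\beta_2$, $\beta_0$, $\beta_1+\beta_2$, $\beta_2+\beta_0$, $\beta_0+\beta_1$, and $\delta$ are $-1$, $1$, $1$, $0$, $2$, $0$, and $0$.
\end{remark}

\section{Universal geometric coefficients}\label{univ sec}
Let $B$ be of affine type, and let $R$ be $\integers$ or a subfield of $\reals$.
A finite formal sum $\sum_im_iv_i$ of vectors in $\reals^n$ is a \newword{$B$-coherent linear relation} if $\sum_im_i\eta^B_\kk(v_i)=0$ for all $\kk$.
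A family $(v_i)$ in $R^n$ is a \newword{positive basis for $R^B$} if it has two properties.
First, it is \newword{independent}: a $B$-coherent linear relation among the $v_i$, with coefficients in $R$, has all coefficients zero.
Second, it \newword{spans positively}: for each $x\in R^n$, there is a $B$-coherent linear relation $x-\sum_im_iv_i$ with nonnegative $m_i\in R$.
By \cite[Theorem~4.4]{universal}, such a family forms the coefficient rows of a universal geometric cluster algebra for $B$ over $R$.

We will prove the following result, which is \cite[Theorem~4.1]{neigh}.

\begin{theorem}\label{main}
Let $B$ be any exchange matrix of affine type, and let $R$ be $\integers$ or a subfield of $\reals$.
Then $-\frac12B^T\delta^{B^T}$ and the $\g$-vectors of the cluster variables for $B^T$ form a positive basis for $R^B$.
\end{theorem}

Affine type is preserved by transposition, so we interchange $B$ and $B^T$.
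From here on, $\g$-vectors are taken for $B$, and ``coherent'' means $B^T$-coherent.
Thus $\sum_im_iv_i$ is coherent if and only if $\sum_im_if(v_i)=0$ for every mutated coordinate $f$ for $B$.

The definition in~\cite{universal} also asks for the equalities in the next lemma.
They are known to be automatic for a matrix with no zero column, and we recall why.

\begin{lemma}\label{neg part}
Suppose $B$ is of affine type and $\sum_im_iv_i$ is coherent.
Then $\sum_im_i[-f(v_i)]_+=0$ for every mutated coordinate $f$.
\end{lemma}
\begin{proof}
Write $f(x)=(\eta_\kk x)_k$.
A zero column persists under mutation, and an acyclic affine matrix has none, so column $k$ of $\mu_\kk(B)$ has a nonzero entry.
For that entry, \eqref{eta} expresses $[-f]_+$ as a linear combination of three mutated coordinates.
\end{proof}

The next proposition gives independence when $G=\set0$ and integrality when $G=\integers$.

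\begin{proposition}\label{coeffs}
Suppose $B$ is acyclic affine, $G$ is an additive subgroup of $\reals$, and $x\in G^n$.
If $x-\sum_{\beta\in\Phi_c}m_\beta\nu_c(\beta)$ is a coherent linear relation with real coefficients, then every $m_\beta$ is in $G$.
\end{proposition}
\begin{proof}
For every mutated coordinate $f$, Lemma~\ref{neg part} gives
\[\sum_{\beta\in\Phi_c}m_\beta\,[-f(\nu_c(\beta))]_+=[-f(x)]_+\in G.\]
Given $\gamma\in\Phi_c\setminus\set\delta$, choose $f$ as in Proposition~\ref{isolate}.
If $\gamma\notin\Lambda_c$, then the left side is~$m_\gamma$, so $m_\gamma\in G$.
If $\gamma\in\Lambda_c$, then the left side is $m_\gamma$ plus an integer combination of the $m_\beta$ with $\beta\notin\Lambda_c$, so again $m_\gamma\in G$.
It follows that $m_\delta\nu_c(\delta)=x-\sum_{\beta\neq\delta}m_\beta\nu_c(\beta)$ is in $G^n$.
Since $1$ is an integer combination of the entries of $\nu_c(\delta)$, we get $m_\delta\in G$.
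\end{proof}

\begin{proposition}\label{span}
Suppose $B$ is acyclic affine and $x\in\reals^n$.
Then there is a coherent linear relation $x-\sum_{\beta\in\Phi_c}m_\beta\nu_c(\beta)$ with real coefficients $m_\beta\ge0$.
\end{proposition}
\begin{proof}
Put $\|x\|=\sum_i|x_i|$ and $U=\set{\nu_c(\beta)/\|\nu_c(\beta)\|:\beta\in\Phi_c}$.
We first check that $U$ is compact.
The form $K$ is positive definite on $V/\reals\delta$ and there are finitely many root lengths, so the roots lie within bounded distance of the line $\reals\delta$.
Since roots are lattice points, the directions of any sequence of distinct positive roots converge to the direction of $\delta$.
On positive roots, $\nu_c$ agrees with an invertible linear map.
Thus every sequence of distinct points of $U$ converges to $\nu_c(\delta)/\|\nu_c(\delta)\|$, which is in $U$.

Let $Y$ be the set of $x\in\reals^n$ for which there exist $u_1,\ldots,u_n\in U$ and $t_1,\ldots,t_n\ge0$ such that
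\[\sum_{i=1}^nt_i=\|x\|\qquad\text{and}\qquad\eta_\kk(x)=\sum_{i=1}^nt_i\,\eta_\kk(u_i)\quad\text{for all }\kk.\]
We need only show that $Y=\reals^n$.
The set $Y$ is closed: along a convergent sequence in $Y$, we can pass to a subsequence on which all the $u_i$ and $t_i$ converge, and each $\eta_\kk$ is continuous.

Let $C$ be the cone spanned by the $\g$-vectors of a cluster.
By Theorem~\ref{sign coh}, $C$ lies in an orthant, so $\|\cdot\|$ and each $\eta_k$ are linear on $C$, and $\eta_k(C)$ is a cone of the same kind for $\mu_k(B)$.
By induction, every $\eta_\kk$ is linear on $C$.
Taking the $u_i$ to be the normalized $\g$-vectors of the cluster, which are in $U$ by Theorem~\ref{g list}, we see that $C\subseteq Y$.
By the same theorem, $Y$ is dense, and so $Y=\reals^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $B$ be acyclic affine.
By Theorem~\ref{g list}, and with $B$ and $B^T$ interchanged as above, the proposed basis is $(\nu_c(\beta):\beta\in\Phi_c)$.
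It is independent by Proposition~\ref{coeffs} with $G=\set0$.
Each $x\in R^n$ has a coherent expansion with nonnegative real coefficients by Proposition~\ref{span}, and these coefficients are in $R$ by Proposition~\ref{coeffs} with $G=R$.

Every matrix of affine type is $B'=\mu_\kk(B)$ for some acyclic affine $B$.
The map $\eta_\kk$ is a bijection of $R^n$ and, by definition, it matches $B^T$-coherent linear relations with $(B')^T$-coherent linear relations.
It therefore takes positive bases to positive bases.
By Theorem~\ref{sign coh}, applied to $\eta_\kk$ and its inverse, it takes the $\g$-vectors for $B$ onto those for $B'$.
By~\eqref{v inf}, it takes $\nu_c(\delta)$ to $-\frac12B'\delta^{B'}$.
\end{proof}

\end{document}
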